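\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\eu{\operatorname{eu}}
\newcommand\Oc{{\mathcal O}}
\newcommand\M{{\mathcal M}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ac{{\mathcal A}}
\newcommand\X{{\widehat X}}
\newcommand\hP{{\widehat\Phi}}
\newcommand\bS{{\mathbf S}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\LL{{\mathbb L}}
\newcommand\fW{{\mathfrak W}}
\newcommand\fM{{\mathfrak M}}
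\newcommand\fJ{{\mathfrak J}}
\newcommand\fE{{\mathfrak E}}
\newcommand\lle{\mathrel{(\le)}}
\newcommand\eps{\epsilon}

\begin{document}
\title[Stable sheaves and spectral covers]{Stable sheaves and spectral covers
on elliptic fibrations of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to B$ be a Weierstrass fibration between smooth complex projective
varieties, with a polarization close to the pull-back of an ample class on $B$.
For every Chern character of positive rank, a relative Fourier-Mukai transform
identifies the whole Gieseker moduli space with a moduli space of torsion sheaves
on the dual fibration. No hypothesis is made on the dimension, the relative
degree or the spectral covers. We prove that the slope stable reflexive sheaves
form an open subscheme of a compactified Simpson Jacobian. Under a coprimality
condition we find exactly the open set which the transform makes common to the two
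projective moduli spaces. In contrast with the case of surfaces, these spaces
are in general different when $\dim B\ge2$. For threefolds we show that the
generating series of their Euler numbers differ by an explicit infinite product,
as do those of their Donaldson-Thomas invariants in the Calabi-Yau case.
\end{abstract}
\maketitle

\section{Elliptic fibrations and their Fourier-Mukai transforms}

\subsection{Introduction}

The spectral cover construction produces sheaves on an elliptic fibration
$p\colon X\to B$ from sheaves on hypersurfaces of the dual fibration $\X$. It is a
basic source of stable bundles, both in geometry and in heterotic string theory
(\cite{FMW}, \cite{AH}), and one would like to know how much of a moduli space it
accounts for.

Hern\'andez Ruip\'erez and Mu\~noz Porras (\cite{HM}, Theorem 3.16) treated sheaves
of relative degree zero on an elliptic surface. They identified the open set of
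stable sheaves whose spectral cover is finite over $B$ with the compactified
Simpson Jacobian of the family of finite covers. On surfaces the question is now
well understood. Yoshioka (\cite{Y1}, \cite{Y2}; see also \cite{JM}) identified the
whole moduli space with a moduli space of pure one-dimensional sheaves, and
Bridgeland stability is studied in \cite{LLM}, \cite{Y3}.

Less is known when $\dim B\ge2$. Finite covers are considered by Friedman, Morgan
and Witten \cite{FMW}, and on Calabi-Yau threefolds by Andreas and Hern\'andez
Ruip\'erez \cite{AH}. Finiteness is now a serious restriction: a sufficiently
ample cover of degree $n$ contains a fibre as soon as $n\le\dim B$. Bridgeland and
Maciocia \cite{BM} describe certain components of the moduli space on a threefold
when the rank and the relative degree are coprime. Equivalences between categories
of sheaves and open immersions of moduli stacks of complexes are given in
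\cite{Lo1}, \cite{CL}, and vertical sheaves are treated in \cite{Di}. Closest to our
problem are the papers of Lo and Zhang \cite{LZ}, on the product of an elliptic curve
and a K3 surface, and of Lo \cite{Lo2}, who compares slope stability with a limit
of tilt stability on a class of $K$-trivial threefolds.

Here we extend the theorem of \cite{HM} to bases of any dimension, to any relative
degree and to all spectral covers. We keep the assumption that $p$ has a section and
integral fibres, and we take $X$ and $B$ smooth over $\mathbb C$.

The first section recalls the transforms and studies their effect on subsheaves.
In the second we fix a class $v$ of rank $n>0$ and relative degree $d$. We identify
the whole Gieseker moduli space $\overline\M(v)$ with the moduli space of the torsion
sheaves on $\X$ which satisfy one polynomial inequality (Theorem \ref{th:whole}).
These sheaves need not be pure.

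The third section compares $\overline\M(v)$ with a Simpson moduli space
$\overline\Jc(v)$ of pure sheaves, for an ample divisor on $\X$ which depends only
on the numerical data. The main result is Theorem \ref{th:main}. It says that the
slope stable reflexive sheaves, and so all slope stable vector bundles, form an
open subscheme of such a space. Under a coprimality condition it says more:
\emph{the stable sheaves with pure transform correspond exactly to the Simpson
stable sheaves whose inverse transform is a sheaf}. The condition can be met, for
instance, on a threefold when $c_1=0$ and $n$ is prime to $c_2\cdot p^*L$, where $L$
is the polarization of $B$. The difficulty is to control pure sheaves on nonreduced
covers with vertical components, uniformly as the polarization tends to the boundary
of the ample cone; for compact sets of polarizations compare \cite{PRT1}. We
do it by means of an inequality of Bogomolov type (Proposition \ref{p:bog}).

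One would hope that $\overline\M(v)\simeq\overline\Jc(v)$, as for surfaces. This is
false for bases of every dimension at least two (Remark \ref{r:false}). The last
section determines the discrepancy on threefolds. If $v_{ij}$ is obtained from $v$ by
subtracting $i$ points and $j$ fibres, then under the same coprimality condition the
topological Euler numbers satisfy
$$
\sum_{i,j}\eu\overline\M(v_{ij})\,q^iu^j=
\prod_{\substack{j\ge0\\ ni>dj}}(1-q^iu^j)^{-(ni-dj)\eu X}\cdot
\sum_{i,j}\eu\overline\Jc(v_{ij})\,q^iu^j\,,
$$
and there is a signed version for Donaldson-Thomas invariants (Theorem
\ref{th:product}). We use the Hall algebra method of Joyce and Bridgeland
(\cite{Jo}, \cite{Br3}). Wall-crossing by sheaves on the fibres was used for
curve counting by Toda \cite{To} and by Oberdieck and Shen \cite{OS}, and for
$n=1$, $d=0$ the factors with $j>0$ appear in Toda's formula for fibre classes.
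We do not obtain a formula for classes which fail the coprimality condition.

\subsection{Preliminaries}

Throughout, $p\colon X\to B$ is a flat morphism of smooth complex projective
varieties whose fibres are integral curves of arithmetic genus one. It has a section
$e$ with image $H$, and $m=\dim B\ge1$. We write $f$ for the class of a fibre and
$\omega=R^1p_*\Oc_X=\Oc_B(-E)$, and we omit $p^*$ in front of classes on $B$. Thus
$e^*\Oc_X(H)=\omega$ and $K_X=K_B+E$. The compactified relative Jacobian
$\hat p\colon\X\to B$ is isomorphic to $X$, and has a section $\hat e$ with image
$\Theta$ (\cite{HM}, 1.2). Every notation introduced on $X$ is also used on $\X$.
Sheaves are coherent, and their classes are taken in the numerical Grothendieck
group. Unless we speak of slope stability, stability is meant in the sense of
Gieseker and Simpson (\cite{S}, \cite{HL}). The symbol $\lle$ means $\le$ for
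semistability and $<$ for stability.

We fix an ample divisor $L$ on $B$, and put $\deg W=c_1(W)L^{m-1}$ for $W\in K(B)$.
Besides its rank, an object $F$ of $D(X)$ has the integer invariants
$$
d(F)=c_1(F)\cdot f\,,\qquad \ell(F)=\deg Le^*F\,,\qquad c(F)=\deg Rp_*F\,.
$$
By Riemann-Roch, $c(F)-\ch_2(F)L^{m-1}$ is a fixed linear combination of $\rk F$
and $d(F)$.

A sheaf is \emph{vertical} if it is supported over a proper closed subset of $B$,
and \emph{negligible} if that subset can be taken of codimension at least two. If $Z$
is a prime divisor of $B$ with generic point $\zeta$, and $T$ is a sheaf on
$X_Z=p^{-1}(Z)$, then
\begin{equation}\label{eq:vertical}
(\ell(T),c(T))=(Z\cdot L^{m-1})\,(\rk T_\zeta,\chi(T_\zeta))\,.
\end{equation}
We order $\Z^2$ lexicographically. By filtering, we see that $(\ell,c)(T)\ge0$ for
every vertical sheaf $T$, with equality exactly when $T$ is negligible.

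\begin{lemma}\label{l:finite}
\begin{enumerate}
\item Let $F'$ run through the subsheaves of the members of a bounded family of
torsion-free sheaves. Then $c_1(F')=\alpha-Y$, where $\alpha$ lies in a finite set and
$Y$ is an effective divisor.
\item Let $G'$ run through the subsheaves of a torsion sheaf $G$. Then
$\ch_2(G')=\alpha-Y$, where $\alpha$ lies in a finite set and $Y$ is an effective cycle.
\end{enumerate}
In both cases only finitely many of these classes have degree above a given bound
with respect to some member of a given compact set of ample classes.
\end{lemma}
\begin{proof}
1. The members of the family embed in direct sums of copies of one line bundle
$\Ac$, so that $\rk(F')c_1(\Ac)-c_1(F')$ is effective.

2. Filter $G$ so that each factor $M$ is either torsion-free of rank one on a prime
divisor, or supported in codimension at least two. A subsheaf $M'\subseteq M$ is
zero or has a quotient of codimension at least two, and in the second case
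$\ch_2(M)-\ch_2(M')$ is effective. Apply this to the filtration induced on $G'$.

The last assertion holds because effective cycles of bounded degree fall into
finitely many numerical classes.
\end{proof}

\subsection{Relative Fourier-Mukai transforms}

Let $\bS\colon D(X)\to D(\X)$ be the equivalence defined by the Poincar\'e sheaf
(\cite{HM}, Proposition 1.8). That sheaf is trivial along both sections, so base
change for $\bS$ and for its inverse gives
\begin{equation}\label{eq:exchange}
L\hat e^*\bS(F)\simeq Rp_*F\,,\qquad R\hat p_*\bS(F)\simeq\omega\otimes Le^*F[-1]\,.
\end{equation}
The next statement is standard (cf.~\cite{Br1}, \cite{BM}); we sketch its proof to fix
the normalizations. Points of a fibre are regarded as stable sheaves of slope $\infty$.

\begin{prop}\label{p:fm}
Let $d_0/n_0$ be a reduced fraction with $n_0>0$. There is a relative Fourier-Mukai
equivalence $\Phi\colon D(X)\to D(\X)$, equal to $\bS$ if $d_0=0$, with the following
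properties. Here $\hP=\Phi^{-1}[-1]$.
\begin{enumerate}
\item $\Phi$ and $\hP$ commute with base change, and take sheaves to complexes with
cohomology in degrees $0$ and $1$.
\item $\hP$ takes points bijectively to the stable sheaves of slope $d_0/n_0$ on the
fibres, and $\Phi$ takes points to stable sheaves on the fibres, of rank $n_0$ and a
certain slope $s_0$. If $V$ is stable on a fibre, $\Phi(V)$ lies in degree $0$ when the
slope of $V$ exceeds $d_0/n_0$, and in degree $1$ otherwise.
\item If $\eta$ is a class on $X$ or on a fibre, and $\hat\eta=\Phi(\eta)[1]$, then
$$
\rk\hat\eta=d_0\rk\eta-n_0\,d(\eta)\,,\qquad \rk\eta=n_0\,(d(\hat\eta)-s_0\rk\hat\eta)\,.
$$
If $\eta$ is a class on $X$ with $\rk\eta=d(\eta)=0$, the same formulas hold with
$(\ell,c)$ in place of $(\rk,d)$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify $\X$ with $X$. On each fibre, $\bS$ and $\otimes\,\Oc_X(H)$ take stable sheaves
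to shifts of stable sheaves (\cite{BK}, Theorem 4.1), and they act on rank and degree by
generators of $\operatorname{SL}_2(\Z)$. Choose a composition $\hP$ of these functors,
their inverses and a shift so that $V_y=\hP(\Oc_y)$ is a stable sheaf of rank $n_0$ and
degree $d_0$. By semicontinuity the shift does not depend on $y$. Then $\Phi(\Oc_x)$ is
a shift of a stable sheaf of rank $n_0$. That shift is zero, because on a smooth fibre
$\Ext^1(\Oc_y,\Phi(\Oc_x))=\Hom(V_y,\Oc_x)\ne0$. So both kernels are sheaves on
$X\times_B\X$, flat over the source, which gives 1.

The first formulas in 3 are checked on $\Oc_x$ and $V_y$, and they imply the rest of 2.
By (\ref{eq:exchange}) and the sequence $0\to\Oc_X\to\Oc_X(H)\to e_*\omega\to0$, the
functor $\Phi$ acts on the pair $([Le^*F],[Rp_*F])\in K(B)^2$ by a matrix with entries in
$\Z[\omega^{\pm1}]$. Its specialization at $\omega=1$ gives the action on the two ranks,
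and also the action on the two degrees when the ranks vanish. This proves 3.
\end{proof}

From now on we fix a class $v$ of rank $n>0$ and relative degree $d$. We put
$g=\gcd(n,d)$, $n=gn_0$, $d=gd_0$, and take the corresponding $\Phi$. The class
$\hat v=\Phi(v)[1]$ has rank zero and $d(\hat v)=g$.

A sheaf is WIT$_i$ if its transform (by $\Phi$ on $X$, by $\hP$ on $\X$) lies in degree
$i$. For a WIT$_1$ sheaf $F$ on $X$ we write $\widehat F=\Phi^1(F)$. These conditions
are open in flat families, and a flat family of WIT$_i$ sheaves transforms to a flat
family of WIT$_{1-i}$ sheaves, compatibly with base change. Subsheaves of WIT$_1$
sheaves are WIT$_1$, and a morphism from a WIT$_0$ sheaf to a WIT$_1$ sheaf is zero.
Every sheaf $G$ on $\X$ sits in a unique exact sequence
\begin{equation}\label{eq:wit}
0\to G_0\to G\to G_1\to0
\end{equation}
in which $G_i$ is WIT$_i$, and $\hP^i(G_i)=\hP^i(G)$ (cf.~\cite{Br1}, Section 6).

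We call $F$ \emph{generically semistable} if its restriction to the generic fibre is
zero or a semistable bundle of slope $d/n$. By Proposition \ref{p:fm}, this means that
$\Phi(F)[1]$ is a torsion sheaf over a dense open subset of $B$. So if $G$ is a torsion
sheaf, $\hP^0(G)$ is generically semistable and $\hP^1(G)$ is vertical. The
\emph{spectral cover} $\Sigma(G)$ is the sum of the prime divisors in the support of $G$,
each counted with the length of $G$ at its generic point. On $\X$, \emph{pure} will mean
pure of dimension $m$. A pure sheaf is a module over $\Oc_{\Sigma(G)}$.

\begin{lemma}\label{l:pure}
\begin{enumerate}
\item If $G$ is pure, $\hP^0(G)$ has no nonzero negligible subsheaf.
\item A torsion-free and generically semistable sheaf $F$ is WIT$_1$. If moreover $F$ is
reflexive, or flat over $B$, then $\widehat F$ is pure.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Hom(T,\hP^0(G))=\Hom(\Phi^1(T),G)$, which gives 1. In the same way
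$\Phi^0(F)$ has no nonzero vertical subsheaf. As it is vertical, it vanishes.

Let $T\subseteq\widehat F$ have dimension less than $m$. Then $\hP^0(T)$ is a vertical
subsheaf of $F$, so $T$ is WIT$_1$. Outside a subset of codimension two of $B$ the
support of $T$ is finite over $B$, and there $T$ is also WIT$_0$. Hence $T$ is negligible.
Now $\Hom(T,\widehat F)=\Ext^1(\hP^1(T),F)$, and this is zero because under either
hypothesis $F$ has depth at least two along the support of $\hP^1(T)$.
\end{proof}

\subsection{Fourier-Mukai transform of subsheaves}

We say that a subsheaf $F'$ of a generically semistable sheaf is \emph{neutral} if
$n\,d(F')=d\rk F'$.

Let $\Nc$ consist either of the zero sheaves or of all negligible sheaves. Let $\phi$ be
a homomorphism from $K(X)$ to a totally ordered abelian group, which vanishes on $\Nc$
and is positive on the other vertical sheaves. For $G$ on $\X$ we put
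$\phi(G)=\phi(\hP(G))$.

\begin{prop}\label{p:dict}
Let $G$ be a torsion sheaf on $\X$ with $d(G)>0$ and $\phi(G)=0$. Let $T$ be the torsion
subsheaf of $\hP^0(G)$, and let $F=\hP^0(G)/T$. The following conditions are equivalent:
\begin{enumerate}
\item $\phi(G')\lle0$ for every $G'\subset G$ such that neither $G'$ nor $G/G'$ is in $\Nc$.
\item $T$ and $\hP^1(G)$ are in $\Nc$, and $\phi(F')\lle0$ for every neutral subsheaf
$F'\subset F$ with $0<\rk F'<\rk F$.
\end{enumerate}
In 2 it is enough to consider saturated subsheaves.
\end{prop}
\begin{proof}
The saturation of a neutral subsheaf is neutral and differs from it by a vertical sheaf.
This gives the last assertion.

Assume 1, so that $\phi\le0$ on all subsheaves of $G$. In (\ref{eq:wit}) we have
$0\le\phi(G_1)=-\phi(\hP^1(G))$, whence $\hP^1(G)\in\Nc$. The sheaf $T$ is vertical and
WIT$_1$, and $F$ is WIT$_1$ by Lemma \ref{l:pure}. So there is an exact sequence
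$$
0\to\widehat T\to G_0\to\widehat F\to0\,.
$$
It gives $\phi(T)\le0$, that is, $T\in\Nc$. If $F'$ is neutral and saturated, $F/F'$ is
WIT$_1$ by Lemma \ref{l:pure}, and so $\widehat{F'}\subset\widehat F$. We get 2 by
applying 1 to the preimage of $\widehat{F'}$ in $G_0$.

Assume 2. Given $G'\subset G$, the image $F'$ of $\hP^0(G')$ in $F$ is neutral, and
$$
\phi(G')=\phi(F')-\phi(\hP^1(G'))\le\phi(F')\le0\,.
$$
When $\rk F'=\rk F$, the last inequality holds because $F/F'$ is vertical. In the stable
case, $\phi(G')=0$ forces $\hP^1(G')\in\Nc$ and either $F'=0$ or $F/F'\in\Nc$. Then the
transform of $G'$ or of $G/G'$ has its cohomology in $\Nc$, and so $G'$ or $G/G'$ is in
$\Nc$.
\end{proof}

\section{Absolutely semistable sheaves on an elliptic fibration}

We fix an integer $a>0$ and a divisor $D$ on $B$, and polarize $X$ by
$$
h_b=aH+D+bL\,,\qquad b\gg0\,.
$$
The polarizations of \cite{HM} are those with $m=1$ and $D=0$. We denote by
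$\overline\M(v)$ the projective moduli scheme of $h_b$-semistable sheaves of class $v$,
and by $\M(v)$ its stable locus.

\subsection{Polarizations close to the base}

The results of this subsection adapt the theory of suitable polarizations (\cite{HL},
Section 5.3; see \cite{Ha} for higher dimensions). The idea of moving the curve class
$h^m$ linearly, by using real ample classes $h$, is due to Greb and Toma \cite{GT}.

For $x\in\R$ and $A\in N^1(B)_\R$ let $h=h(x,A)=xH+A$. Since $H^2=-HE$, we have
\begin{equation}\label{eq:powers}
h^m=(A^m)f+x\,e_*\gamma(x,A)\,,\qquad h^{m-1}=A^{m-1}+xH\sigma(x,A)\,,
\end{equation}
where
$$
\gamma(x,A)=\sum_{i=0}^{m-1}A^i(A-xE)^{m-1-i}\,,\qquad
\sigma(x,A)=\sum_{i=0}^{m-2}A^i(A-xE)^{m-2-i}\,.
$$
For a subsheaf $F'$ of a sheaf of class $v$ we put $\xi(F')=n\,c_1(F')-\rk(F')c_1(v)$.
Thus neutrality is the condition $\xi(F')\cdot f=0$. In this subsection all subsheaves
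have rank strictly between $0$ and $n$.

\begin{lemma}\label{l:wall}
There are a neighbourhood $U$ of $L$ and constants $x_0,C>0$ such that the following
holds for $0<x\le x_0$ and $A\in U$. The class $h=h(x,A)$ is ample, and if $F$ is slope
$h$-semistable of class $v$ and $\xi=\xi(F')$ satisfies $\xi h^m=0$, then
$$
\|e^*\xi\|\le Cx^{-1/2}\,,\qquad \xi\cdot f=0\,.
$$
\end{lemma}
\begin{proof}
Ampleness holds because $H$ is relatively ample. Write
$\langle\alpha,\beta\rangle=\alpha\beta h^{m-1}$ and $\Delta=c_1^2-2\rk\cdot\ch_2$. We may
assume that $F'$ is saturated. Then $F'$ and $F''=F/F'$ are slope semistable, of ranks
$n'$ and $n''$, and
$$
\frac{\Delta(F)}n=\frac{\Delta(F')}{n'}+\frac{\Delta(F'')}{n''}-\frac{\xi^2}{nn'n''}\,.
$$
Bogomolov's inequality $\Delta\cdot h^{m-1}\ge0$ holds for slope semistable sheaves and
real ample classes \cite{BS}. Hence
$-\langle\xi,\xi\rangle\le n'n''\Delta(v)h^{m-1}=O(1)$.

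For $\rho\in\R$ and $A'\in N^1(B)_\R$, the class $\alpha=\rho xH+A'$ satisfies
$$
\alpha h^{m-1}=(A'A^{m-1})f+x\,e_*\bigl(\rho(A-xE)^{m-1}+A'\sigma(x,A)\bigr)\,.
$$
Consider the linear map which sends $(\rho,A')$ to the pair of expressions in parentheses,
an element of $\R\oplus N_1(B)_\R$. At $(x,A)=(0,L)$ its kernel is given by $A'L^{m-1}=0$
and $\rho L^{m-1}+(m-1)A'L^{m-2}=0$. Multiplying by $L$ we get $\rho=0$, and then $A'=0$ by
the Hodge index theorem (trivially if $m=1$). So the map has a bounded inverse near
$(0,L)$. Given $\delta\in N_1(B)_\R$, we can therefore solve $\alpha h^{m-1}=x\,e_*\delta$
with $(\rho,A')$ bounded.

Now $\langle\alpha,\alpha\rangle$ and $\langle\alpha,h\rangle$ are $O(x)$, while
$\langle h,h\rangle=(m+1)(A^m)x+O(x^2)$. So the projection $\alpha_0$ of $\alpha$ to
$h^\perp$ has $\langle\alpha_0,\alpha_0\rangle=O(x)$. The form is negative definite on
$h^\perp$, and hence
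$$
(x\,e^*\xi\cdot\delta)^2=\langle\xi,\alpha_0\rangle^2\le
\langle\xi,\xi\rangle\langle\alpha_0,\alpha_0\rangle=O(x)\,.
$$
Letting $\delta$ run through a basis we get the first assertion. By (\ref{eq:powers}), the
equation $\xi h^m=0$ now shows that the integer $\xi\cdot f$ is $O(x^{1/2})$. So it is
zero if $x_0$ is small.
\end{proof}

\begin{prop}\label{p:suitable}
There is an integer $b_0$ such that the following holds for all real $b\ge b_0$ and all
torsion-free sheaves $F$ of class $v$.
\begin{enumerate}
\item The slope $h_b$-semistability of $F$ does not depend on $b$. If $F$ is slope
semistable and $\xi(F')h_b^m=0$ for one $b$, then this holds for every $b$, and
$\xi(F')\cdot f=0$.
\item $F$ is slope $h_b$-semistable if and only if it is generically semistable and
$\xi(F')h_b^m\le0$ for every neutral subsheaf $F'$.
\item $p_*(h_b^m)$ is a positive multiple of $A_0^{m-1}$ for a real ample class $A_0$.
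\end{enumerate}
\end{prop}
\begin{proof}
For large $b$, Lemma \ref{l:wall} applies to $h_b/b=h(x_1,A_1)$, where $x_1=a/b$ and
$A_1=L+D/b$.

1. Let $F$ be slope $h_b$-semistable and let $\xi=\xi(F')$ satisfy $\xi h_b^m=0$. Write
this equation as $\sum_jk_jb^{-j}=0$, with $k_j=\binom mj\xi L^{m-j}(aH+D)^j\in\Z$. Since
$\xi\cdot f=0$, each $k_j$ is a fixed linear function of $e^*\xi$, and so
$k_j=O(b^{1/2})$. If $k_i$ were the first nonzero coefficient, we would have
$$
1\le|k_i|\le\sum_{j>i}|k_j|\,b^{i-j}=O(b^{-1/2})\,,
$$
which is false for large $b_0$. So all the $k_j$ vanish. By this and Lemma \ref{l:finite},
the closed set of those $b\ge b_0$ for which $F$ is slope semistable is also open.

2 and 3. If $F$ is slope semistable, we let $b\to\infty$ and get $\xi(F')\cdot f\le0$ for
all $F'$. So $F$ is generically semistable.

For $m\ge2$ the map $A\mapsto\gamma(0,A)=mA^{m-1}$ is a local diffeomorphism at $L$, by the
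Hodge index theorem. If $b_0$ is large, the implicit function theorem gives a path
$A(x)\in U$, $0\le x\le x_1$, with $A(x_1)=A_1$, along which $\gamma(x,A(x))$ has a constant
value $\gamma_1$. For $m=1$ we take the constant path. Then $A_0=A(0)$ proves 3. Moreover
$$
x^{-1}h(x,A(x))^m=\tau(x)f+e_*\gamma_1\,,\qquad \tau(x)\to\infty\ \text{ as }x\to0\,.
$$
Assume that $F$ satisfies the condition in 2. On the classes $\xi(F')$ of neutral
subsheaves, this curve class takes nonpositive values independent of $x$. The other
subsheaves have $\xi(F')\cdot f\le-1$, and their values at $x=x_1$ are bounded above. So
$F$ is slope semistable for $h(x,A(x))$ when $x$ is small. The set of such $x$ is closed in
$(0,x_1]$, and it is open by Lemmas \ref{l:finite} and \ref{l:wall}. Hence it contains $x_1$.
\end{proof}

\subsection{The whole moduli space in spectral terms}

For a sheaf $G$ on $\X$ let $\widehat P(G)$ be the polynomial
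$k\mapsto\chi(\hP(G)(kh_b))$. It depends only on the class of $G$. In relative degree zero,
(\ref{eq:exchange}) gives, with $A=D+bL$,
$$
\widehat P(G)(k)=\sum_{i=0}^{ak-1}\chi\bigl(G(kA-iE)\bigr)-\chi\bigl(L\hat e^*G(kA)\bigr)\,.
$$

\begin{defin}
A sheaf $G$ of class $\hat v$ is \emph{spectrally (semi)stable} if
$g\,\widehat P(G')\lle d(G')\,\widehat P(G)$ for every nonzero proper subsheaf $G'$.
\end{defin}

Polynomials are ordered by their values for $k\gg0$. No purity or WIT condition is imposed.
For $m=1$ and $d=0$ the leading term of the inequality compares the ratios
$\chi(G')/d(G')$, which give the stability condition of \cite{HM}. Let $\Hc$ be the
projective scheme of effective divisors on $\X$ numerically equivalent to $c_1(\hat v)$.

\begin{thm}\label{th:whole}
For every integer $b\ge b_0$, the transform $F\mapsto\widehat F$ is an isomorphism from the
stack of $h_b$-(semi)stable sheaves of class $v$ onto the stack of spectrally (semi)stable
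sheaves of class $\hat v$. Thus $\overline\M(v)$ is the moduli scheme of spectrally
semistable sheaves, and $F\mapsto\Sigma(\widehat F)$ is a projective morphism
$\overline\M(v)\to\Hc$.
\end{thm}
\begin{proof}
Let $P$ be the Hilbert polynomial for $h_b$, and put $\phi(F')=nP(F')-\rk(F')P(v)$. This is
positive on nonzero vertical sheaves. By Proposition \ref{p:suitable}, a sheaf $F$ of class
$v$ is (semi)stable if and only if it is torsion-free and generically semistable, and
$\phi(F')\lle0$ for the neutral subsheaves with $0<\rk F'<n$. Such an $F$ is WIT$_1$. For a
torsion sheaf $G'$ on $\X$, Proposition \ref{p:fm} gives
$\phi(G')=n_0\,(g\widehat P(G')-d(G')P(v))$. So Proposition \ref{p:dict}, with $\Nc=0$,
shows that the transform is a bijection between the two classes of sheaves. It is an
isomorphism of stacks because $\Phi$ and $\hP$ preserve flat families. The spectral covers
of a flat family of torsion sheaves form a relative effective Cartier divisor, compatibly
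with base change \cite{KM}. This gives the morphism to $\Hc$.
\end{proof}

\subsection{Stability modulo negligible sheaves}

The homomorphism
$$
\vartheta(F')=(\vartheta_1(F'),\vartheta_2(F'))=(\ell,c)\bigl(n[F']-\rk(F')\,v\bigr)\in\Z^2
$$
satisfies the hypotheses of Proposition \ref{p:dict} when $\Nc$ consists of the negligible
sheaves. Note that $\vartheta_1(F')=e^*\xi(F')\cdot L^{m-1}$.

\begin{defin}
Consider sheaves $F$ on $X$ and $G$ on $\X$ whose classes differ from $v$ and $\hat v$ by
combinations of negligible sheaves. We say that $F$ is \emph{$L$-(semi)stable} if it is
torsion-free and generically semistable, and $\vartheta(F')\lle0$ for all neutral $F'$ with
$0<\rk F'<n$. We say that $G$ is \emph{$L$-(semi)stable} if it satisfies the conditions of
Proposition \ref{p:dict} for $\phi=\vartheta$.
\end{defin}

The condition on $G$ is unaffected by morphisms with negligible kernel and cokernel.

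\begin{defin}\label{d:coprime}
The class $v$ is \emph{coprime} (for the polarizations $h_b$) if either
\begin{enumerate}
\item $\gcd(n,d,\ell(v))=1$, or
\item $\gcd(n,d,\ell(v),c(v))=1$, and $p_*(h_b^m)$ is numerically proportional to $L^{m-1}$
for every $b$.
\end{enumerate}
\end{defin}

The proportionality in 2 holds if $E$ and $D$ are numerically proportional to $L$. It also
holds on every threefold for $h_b=2H+E+bL$, since then $p_*(h_b^2)=4bL$.

\begin{prop}\label{p:coprime}
Let $v$ be coprime. Then $L$-semistability implies $L$-stability. For $b\gg0$ and sheaves of
class $v$, both are equivalent to $h_b$-semistability and to $h_b$-stability.
\end{prop}
\begin{proof}
A neutral subsheaf with $0<\rk F'<n$ has rank $g'n_0$ with $0<g'<g$. If $\vartheta_1(F')=0$
then $g$ divides $g'\ell(v)$, and if $\vartheta_2(F')=0$ then $g$ divides $g'c(v)$. So
$\vartheta(F')\ne0$, and in case 1 even $\vartheta_1(F')\ne0$. This gives the first
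assertion.

Consider case 1. For neutral $F'$ we have
$\xi(F')h_b^m=ma\,\vartheta_1(F')\,b^{m-1}+\cdots$. So a slope semistable sheaf is
$L$-stable, by Proposition \ref{p:suitable}. Conversely, let $F$ be $L$-stable and
$0<\rk F'<n$. Since $h_b=h_{b_0}+(b-b_0)L$, the number $\xi(F')h_b^m$ is a polynomial in
$b-b_0$ with integer coefficients. Its leading coefficient is negative, and by Lemma
\ref{l:finite} all its coefficients are bounded above independently of $F'$. So $F$ is slope
stable for some large $b$, and then for every $b\ge b_0$ by Proposition \ref{p:suitable}.

In case 2, Proposition \ref{p:suitable} says that $F$ is slope semistable if and only if it
is generically semistable and $\vartheta_1\le0$ on neutral subsheaves. The subsheaves of the
same slope are then the neutral ones with $\vartheta_1=0$. The slope semistable sheaves of
class $v$ and their saturated subsheaves $F'$ of the same slope form a bounded family
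(\cite{HL}, Theorem 3.3.7 and Lemma 1.7.9), which does not depend on $b$. So there are
finitely many classes $\eta=n[F']-\rk(F')v$. The Hilbert polynomial of $\eta$ has degree at
most $m-1$, and its coefficient in that degree is a positive multiple of
$$
\bigl(\ch_2(\eta)-\tfrac12c_1(\eta)K_X\bigr)h_b^{m-1}=\vartheta_2(F')\,b^{m-1}+\cdots\,.
$$
For $b\gg0$ this has the sign of $\vartheta_2(F')$, which is not zero if $0<\rk F'<n$.
\end{proof}

\section{Simpson stability on arbitrary spectral covers}

Let $\Dc$ be the finite set of classes of effective divisors $Y$ on $\X$ such that
$c_1(\hat v)-Y$ is also the class of an effective divisor; zero is allowed in both places.
It contains $c_1$ of every subquotient of a sheaf of class $\hat v$. The divisors with class
in $\Dc$ form a bounded family. For small $\eps>0$ we put $w_\eps=\eps\Theta+L$ and
$\sigma_\eps=\sigma(\eps,L)$, and
$$
y(G)=\ch_2(G)\,\Theta\,\sigma_\eps\,,\qquad z(G)=\ch_3(G)\,\sigma_\eps\,.
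$$
Unless we say otherwise, constants are independent of $\eps$ and of the sheaves, as long as
their first Chern classes lie in $\Dc$.

\subsection{A Bogomolov inequality for pure sheaves}

Here $m\ge2$. Slopes $\mu(W)=\deg W/\rk W$ on $B$ are taken with respect to $L$. The first
lemma is a variant of the Bogomolov inequality for Segre classes of Pavel, Ross and Toma
\cite{PRT2}, to whom the use of a projective bundle for this purpose is due.

\begin{lemma}\label{l:base}
There are $\eps_1,C>0$ such that, for $0<\eps\le\eps_1$, every slope semistable sheaf $W$ on
$B$ and every $\mathbb Q$-divisor $J$ satisfy
$$
\bigl(\ch(W)\exp J\bigr)_2\cdot\sigma_\eps\le C\rk(W)\,(\mu(W)+JL^{m-1})^2\,.
$$
\end{lemma}
\begin{proof}
With $r=\rk W$, the left hand side is $((c_1(W)+rJ)^2-\Delta(W))\sigma_\eps/2r$. For large
$C$ the quadratic form $C(\alpha L^{m-1})^2-\alpha^2\sigma_\eps$ on $N^1(B)_\R$ is positive
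definite at $\eps=0$, by the Hodge index theorem, and hence for small $\eps$. So it is enough
to prove that $\Delta(W)\sigma_\eps\ge0$, and we may take $\eps$ rational.

For small $\eps$ the equation $A\sigma_\eps=L^{m-1}$ has a rational solution $A$ close to
$L/(m-1)$, so that $A$ is ample. Let $\pi\colon Y\to B$ be the projective bundle of
$\Oc_B\oplus\omega$, and let $H_Y$ be the section with normal bundle $\omega$. For small
$\eps$ the class $w=\eps H_Y+L$ is ample, and $\pi_*(w^{m-1})=\eps\sigma_\eps$ as in
(\ref{eq:powers}).

The maximal destabilizing subsheaf of $\pi^*W$ for the curve class $Aw^{m-1}$ is invariant
under the fibrewise action of $\mathbb C^*$. On the generic fibre it defines an invariant,
hence constant, map from $\mathbb P^1$ to a Grassmannian. So it is the pull-back of a subsheaf
$W'\subseteq W$, and its degree is $\eps\deg W'$. Therefore $\pi^*W$ is slope semistable for
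$Aw^{m-1}$. Bogomolov's inequality for the multipolarization $(A,w,\dots,w)$ (\cite{La},
Theorem 3.2) gives $0\le\Delta(\pi^*W)w^{m-1}=\eps\Delta(W)\sigma_\eps$.
\end{proof}

We take $\eps_1$ so small that $w_{\eps_1}$ and $L-\eps_1E$ are ample. The next proof tests a
sheaf against a bundle which is cohomologically orthogonal to it on certain fibres, in the
spirit of Faltings \cite{Fa}.

\begin{prop}\label{p:bog}
Given an integer $r>0$, there is a constant $C$ with the following property. Let $G$ be a pure
sheaf on $\X$ with $c_1(G)\in\Dc$. Let $\lambda\in\frac1r\Z$ and $\kappa\in\R$ be such that
\begin{equation}\label{eq:hyp}
c(G')\le\lambda\,\ell(G')+\kappa\,d(G')
\end{equation}
for all $G'\subseteq G$, with equality for $G'=G$. Then for $0<\eps\le\eps_1$
$$
z(G)-\lambda\,y(G)\le C(1+\lambda^2+\kappa^2)\,.
$$
\end{prop}
\begin{proof}
Twisting by $\Oc(-k\Theta)$ preserves $d$ and $\ell$. It changes $c$, $y$, $z$ into $c-k\ell$,
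$y+O(|k|)$, $z-ky+O(k^2)$, and so it changes $\lambda$ into $\lambda-k$. Thus we may assume
that $2\le\lambda<3$, and then that $\lambda$ is fixed.

\emph{Step 1: a test bundle.} Let $R=(m+1)r$ and $\Ac=\Oc(R\lambda\Theta+k_0L)$. Here $k_0$ is
fixed so large that the sections of $\Ac$ restrict onto those of each fibre. Then $\Ac$ is
globally generated, and $R+1$ general sections define a vector bundle $V$ of rank $R$ by
\begin{equation}\label{eq:test}
0\to\Ac^{-1}\to\Oc_\X^{R+1}\to V\to0\,.
\end{equation}
We claim that, for a general choice, $W=\hat p_*(V^*\otimes G)$ is torsion-free and
$W^1=R^1\hat p_*(V^*\otimes G)$ is supported in codimension at least two.

As $G$ is pure, both properties need only be checked at the generic points $\zeta$ of the
finitely many prime divisors $Z$ such that $\X_Z$ lies in the support of $G$. Let
$T\subseteq G$ be the subsheaf annihilated by the ideal of $Z$, and let $Q=G|_{\X_Z}$. It
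suffices to have
\begin{equation}\label{eq:orth}
H^0(\X_o,V^*\otimes T_o)=0\,,\qquad H^1(\X_o,V^*\otimes Q_o)=0
\end{equation}
for $o=\zeta$. By semicontinuity it even suffices to have this at one closed point $o\in Z$
over which $T$ and $Q$ are flat over $Z$. That is an open condition on the sections, so for
each $Z$ we need only one choice of sections on $\X_o$ which satisfies it.

By (\ref{eq:hyp}) and (\ref{eq:vertical}), subsheaves of $T_\zeta$ have $\chi\le\lambda\rk$,
and quotients of $Q_\zeta$ have $\chi\ge\lambda\rk$. The same is true at a general closed
point $o\in Z$. So all but finitely many stable bundles $V_1$ of slope $\lambda$ on $\X_o$
satisfy $\Hom(V_1,T_o)=\Hom(Q_o,V_1)=0$; the exceptions are among the Jordan-H\"older factors
of the Harder-Narasimhan factors of $T_o$ and $Q_o$. Stable bundles of slope $\lambda$ exist,
and their rank is the denominator of $\lambda$ (\cite{BK}, Section 4). The group
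$\operatorname{Pic}^0(\X_o)$ is infinite and divisible, and has finitely many elements of each
finite order. So we can form a direct sum $V_0$ of twists of one stable bundle, none of them
exceptional, with rank $R$ and determinant $\Ac|_{\X_o}$. By Serre duality $V_0$ satisfies
(\ref{eq:orth}). Since $\lambda>1$, the bundle $V_0$ is globally generated. As $\X_o$ is a
curve, $R+1$ general sections generate it, with kernel $(\det V_0)^{-1}$. So $V_0$ has the
form (\ref{eq:test}), which proves the claim.

\emph{Step 2: the slopes of $W$.} Suppose $W\ne0$, and let $W'$ be its maximal destabilizing
subsheaf. Since $W\subseteq(\hat p_*G)^{R+1}$, there is a morphism $\hat p^*W'\to G$ whose image
$G'$ has $d(G')>0$. With $\Sigma=\Sigma(G)$, the sheaf $G'$ is a quotient of
$\Oc_\Sigma\otimes\hat p^*W'$. Hence $R^1\hat p_*G'$ is a quotient of the torsion sheaf
$R^1\hat p_*\Oc_\Sigma\otimes W'$. Its degree is bounded, because $\Sigma$ moves in a bounded
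family and $\rk W'\le R\,d(G)$.

By boundedness again, $\hat p_*\Oc_\Sigma(k_1L)$ is globally generated for a fixed $k_1$. The
morphism $\hat p_*\Oc_\Sigma\otimes W'\to\hat p_*G'$ is generically surjective, because $\Sigma$
is finite over the generic point of $B$. So $\hat p_*G'$, which has rank $d(G')$, is generically
generated by copies of the semistable sheaf $W'(-k_1L)$. Therefore
$$
c(G')=\deg\hat p_*G'-\deg R^1\hat p_*G'\ge d(G')\,\mu(W')-O(1)\,,
$$
and (\ref{eq:hyp}) gives $\mu(W')\le\kappa+O(1)$.

\emph{Step 3: Riemann-Roch.} Put $J=k_0L/R+E/2$. We have $\ch(V^*)=R+1-\ch(\Ac)$, and the
relative Todd class is $1-E/2+\cdots$. Hence
$$
(\ch W-\ch W^1)\exp J=\hat p_*\bigl(\ch(G)\,(R-R\lambda\Theta+\cdots)\bigr)\,,
$$
where the dots stand for a fixed class of codimension at least two. In codimension one this
gives $\deg W=R\,c(G)+O(1)=\kappa\rk W+O(1)$. By Step 2, all the Harder-Narasimhan slopes of
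$W$ are then $\kappa+O(1)$. In codimension two it gives
$$
R\,(z(G)-\lambda y(G))=\bigl(\ch(W)\exp J\bigr)_2\,\sigma_\eps-\ch_2(W^1)\,\sigma_\eps+O(1)\,.
$$
By Step 1 the cycle $\ch_2(W^1)$ is effective, so that $\ch_2(W^1)\sigma_\eps\ge0$. We conclude
by applying Lemma \ref{l:base} to the Harder-Narasimhan factors of $W$.
\end{proof}

\subsection{Preservation of stability}

We allow again $m\ge1$. Let $N$ be a large integer and put $s=s_0+1/N$. For a torsion sheaf $G'$
on $\X$ we define
$$
\theta(G')=(c-s\ell)\Bigl([G']-\frac{d(G')}g\,\hat v\Bigr)\in\frac1{nN}\Z\,.
$$
Let $\hat\eta=n[G']-n_0d(G')\hat v$ and $\eta=\hP(\hat\eta)$, so that
$\vartheta(G')=(\ell,c)(\eta)$. By Proposition \ref{p:fm},
$$
n\,\theta(G')=\frac{\ell(\eta)}{n_0}-\frac{\ell(\hat\eta)}N\,,\qquad
\ell(\hat\eta)=d_0\,\ell(\eta)-n_0\,c(\eta)\,.
$$
The number $\ell(\hat\eta)$ depends only on $c_1(G')$. We fix $N$ larger than all the values of
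$n_0|\ell(\hat\eta)|$ for $c_1(G')\in\Dc$. For such sheaves \emph{$\theta$ and $\vartheta$ have
the same sign}, so $L$-(semi)stability on $\X$ can be tested with $\theta$.

\begin{prop}\label{p:simpson}
There is $t_0$ such that the following holds for every integer $t\ge t_0$ with $st\in\Z$, and
every pure sheaf $G$ of class $\hat v$.
\begin{enumerate}
\item If $G(stL)$ is slope semistable for $\Theta+tL$, then $G$ is $L$-semistable.
\item If $G$ is $L$-stable, then $G(stL)$ is slope stable for $\Theta+tL$.
\end{enumerate}
\end{prop}
\begin{proof}
For small real $\eps$ consider the additive function of torsion sheaves
$$
\psi_\eps(G')=\bigl(\ch_2(G')-c_1(G')(\tfrac12K_\X+s\Theta)\bigr)w_\eps^{m-1}
-\mu_\eps\,c_1(G')\,w_\eps^m\,,
$$
where $\mu_\eps$ is determined by $\psi_\eps(\hat v)=0$. The function $\mu_\eps$ is regular at
$\eps=0$, because $c_1(\hat v)L^m=gL^m>0$. When $\eps=1/t$ we have $stL=st\,w_\eps-s\Theta$. So,
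for $0\ne G'\subseteq G$, the Simpson slope of $G'(stL)$ minus that of $G(stL)$ has the sign of
$\psi_\eps(G')$. The function $\psi_0$ differs from $c-s\ell$ by a multiple of $d$ and vanishes
on $\hat v$, so $\psi_0=\theta$. By (\ref{eq:powers}),
\begin{equation}\label{eq:psi}
\psi_\eps(G')=\theta(G')+\eps\,y(G')+O(\eps)\,.
\end{equation}
If $m=1$ then $y=0$ and the statement follows. Let $m\ge2$.

Call a pure sheaf $G$ with $c_1(G)\in\Dc$ \emph{$\eps$-(semi)stable} if $\psi_\eps(G)=0$ and
$\psi_\eps(G')\lle0$ for its nonzero proper saturated subsheaves. Fix $k$ with $\Theta+kL$
ample, and let
$$
\rho(G')=c_1(G')(\Theta+kL)L^{m-1}=\ell(G')+k(L^m)\,d(G')\,.
$$
This is a positive integer for every nonzero pure sheaf. The function $\theta$ has discrete
values, is bounded above on the subsheaves of a given sheaf (Lemma \ref{l:finite}), and is
nonnegative on sheaves of dimension less than $m$. So, by the usual argument, a pure sheaf $G$
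has a Harder-Narasimhan filtration for the slope $\theta/\rho$. Let
$0=G^{(0)}\subset\dots\subset G^{(l)}=G$ be this filtration, with pure factors $Q_i$ and slopes
$\nu_1>\dots>\nu_l$. We claim that there are $C$ and $\eps_0>0$ such that
\begin{equation}\label{eq:key}
z(G)-s\,y(G)\le C-\frac1{2\eps}\sum_i\nu_i^2
\end{equation}
whenever $0<\eps\le\eps_0$ and $G$ is $\eps$-semistable.

The length $l$ and the denominators of the $\nu_i$ are bounded. The factor $Q_i$ satisfies
(\ref{eq:hyp}) with $\lambda=s+\nu_i$ and $\kappa=(c-s\ell)(\hat v)/g+k(L^m)\nu_i$. By
Proposition \ref{p:bog} and (\ref{eq:psi}),
\begin{align*}
z(G)-s\,y(G)&\le\sum_i\nu_i\,y(Q_i)+C'\Bigl(1+\sum_i\nu_i^2\Bigr)\\
&\le\frac1\eps\sum_i\nu_i\bigl(\psi_\eps(Q_i)-\theta(Q_i)\bigr)+C\Bigl(1+\sum_i\nu_i^2\Bigr)\,.
\end{align*}
Since $G$ is $\eps$-semistable,
$$
\sum_i\nu_i\,\psi_\eps(Q_i)=\sum_{i<l}(\nu_i-\nu_{i+1})\,\psi_\eps(G^{(i)})\le0\,.
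$$
Also $\nu_i\theta(Q_i)=\rho(Q_i)\nu_i^2\ge\nu_i^2$. This proves (\ref{eq:key}) as soon as
$\eps_0\le\min(\eps_1,1/2C)$.

Now let $G$ be $\eps$-semistable of class $\hat v$. The left hand side of (\ref{eq:key}) is then
bounded, and a nonzero $\nu_i$ is bounded away from zero. After decreasing $\eps_0$, all the
$\nu_i$ must vanish. This proves 1. Suppose moreover that $G$ is not $\eps$-stable. Then it has
a nonzero proper subsheaf $G'$ such that $G'$ and $G/G'$ are pure and $\eps$-semistable. We add
the inequalities (\ref{eq:key}) for these two sheaves. After decreasing $\eps_0$ once more, all
their slopes $\nu_i$ vanish, and so $\theta(G')=0$. Thus, for $\eps\le\eps_0$, an $L$-stable
sheaf of class $\hat v$ which is $\eps$-semistable is $\eps$-stable.

To prove 2, fix a pure $L$-stable sheaf $G$ of class $\hat v$. The set of $\eps\in(0,\eps_0]$
for which $G$ is $\eps$-stable is closed by what we have just seen, and it is open by Lemma
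\ref{l:finite}. It remains to see that it is not empty. We have
$w_\eps=(1-\eps/\eps_1)L+(\eps/\eps_1)w_{\eps_1}$, so that
$Yw_\eps^{m-1}\ge(1-\eps/\eps_1)^{m-1}YL^{m-1}$ for every effective cycle $Y$ of codimension
two. By Lemma \ref{l:finite} there is then a constant $C_G$, depending on $G$, such that
$$
\psi_\eps(G')\le(1-\eps/\eps_1)^{m-1}\,\theta(G')+C_G\,\eps
$$
for all $G'\subseteq G$. Nonzero proper saturated subsheaves have $\theta(G')\le-1/nN$. So $G$
is $\eps$-stable for small $\eps$, and we can take $t_0=1/\eps_0$.
\end{proof}

\subsection{Stable sheaves and the compactified Jacobian of all spectral covers}

Take $t$ as in Proposition \ref{p:simpson}. Let $\overline\Jc(v)=\overline\Jc_L(v)$ be the
projective moduli scheme \cite{S} of the sheaves $G$ of class $\hat v$ such that $G(stL)$ is
semistable for $\Theta+tL$, and let $\Jc(v)=\Jc_L(v)$ be its stable locus. The morphism
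$\Sigma\colon\overline\Jc(v)\to\Hc$ makes it a compactified Simpson Jacobian for the family of
all the spectral covers, including those which contain fibres or vertical divisors. Consider the
open subschemes
$$
\M^\circ(v)=\{F\in\M(v):\widehat F\text{ is pure}\}\,,\qquad
\Jc^\circ(v)=\{G\in\Jc(v):G\text{ is WIT}_0\}\,.
$$
These are the largest subsets which the transform could identify. By Lemma \ref{l:pure},
$\M^\circ(v)$ contains all the stable sheaves which are reflexive or flat over $B$.

\begin{thm}\label{th:main}
Let $v$ be any class of positive rank and let $b\gg0$.
\begin{enumerate}
\item There is an ample divisor $A$ on $B$ such that $F\mapsto\widehat F$ is an open immersion
of the slope stable locus of $\M^\circ(v)$ into $\Jc_A(v)$. In particular, the moduli space of
slope stable reflexive sheaves of class $v$ is an open subscheme of $\Jc_A(v)$.
\item For every semistable sheaf $G$ parametrized by $\overline\Jc(v)$, the sheaf $\hP^0(G)$ is
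torsion-free and $L$-semistable, and $\hP^1(G)$ is negligible.
\item If $v$ is coprime, then $\M(v)=\overline\M(v)$ parametrizes the $L$-stable sheaves of
class $v$, and $\Jc(v)=\overline\Jc(v)$ parametrizes the pure $L$-stable sheaves of class
$\hat v$. The Fourier-Mukai transform induces an isomorphism of $\Hc$-schemes
$$
\M^\circ(v)\simeq\Jc^\circ(v)\,.
$$
\end{enumerate}
\end{thm}
\begin{proof}
1. By (\ref{eq:powers}) and Proposition \ref{p:suitable}, a positive multiple of $h_b^m$ has the
form $\Gamma=\tau f+e_*A_0^{m-1}$. This class is positive on the nonzero pseudoeffective divisor
classes, so $Y\Gamma'\ge\frac12Y\Gamma$ for all effective divisors $Y$ and all $\Gamma'$ near
$\Gamma$. The slope stable sheaves of class $v$ form a bounded family. By Lemma \ref{l:finite},
only finitely many classes $\xi(F')$ of their subsheaves with $0<\rk F'<n$ can be nonnegative on
such a $\Gamma'$, and each of them is negative on $\Gamma$. So all the $\xi(F')$ are negative on
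$\tau f+e_*A^{m-1}$ for a rational ample class $A$ near $A_0$. After scaling we take $A$
integral, and then all the slope stable sheaves are $A$-stable.

We apply Propositions \ref{p:dict} and \ref{p:simpson} with $A$ in place of $L$. They show that
$\widehat F$ belongs to $\Jc_A(v)$ if it is pure. The transform identifies our stack with the
stack of the pure WIT$_0$ sheaves of class $\hat v$ whose transform is slope stable. These
conditions are open, so this is an open substack of the stack of stable sheaves, and we get an
open immersion of moduli schemes.

2. By Proposition \ref{p:simpson}, $G$ is $L$-semistable. Apply Proposition \ref{p:dict} and Lemma
\ref{l:pure}.

3. The descriptions of the two spaces follow from Propositions \ref{p:coprime} and
\ref{p:simpson}. By Proposition \ref{p:dict}, $F\mapsto\widehat F$ maps $\M^\circ(v)$ to
$\Jc^\circ(v)$. By 2, $\hP$ maps $\Jc^\circ(v)$ to $\M^\circ(v)$. These maps are defined on flat
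families and are inverse to each other.
\end{proof}

\begin{remark}\label{r:false}
For $m=1$ negligible sheaves are zero, so the open sets in 3 are the whole spaces, in agreement
with \cite{Y1}. For $m\ge2$ this fails in every rank. If $F$ is slope stable and generically
semistable, so is the kernel $F'$ of a surjection $F\to\Oc_x$, and $\widehat{F'}$ contains the
one-dimensional sheaf $\Phi(\Oc_x)$.

The two spaces need not even be abstractly isomorphic, whatever the polarization of $\X$. Assume
that $EL^{m-1}>0$, and let $v$ be the class of the ideal of a point, so that $\M(v)\ne\emptyset$.
Then $\hat v=[\hat e_*\omega]+[\Oc_f]$. An effective divisor numerically equivalent to $\Theta$
is negative on $\Theta L^{m-1}$, so it contains $\Theta$ and then equals $\Theta$. A pure sheaf
of class $\hat v$ would thus be of the form $\hat e_*M$, and $\hat v$ would be fixed by
$\hat e_*R\hat p_*$. But this operator fixes $[\hat e_*\omega]$ and kills $[\Oc_f]\ne0$. So there
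is no pure sheaf of class $\hat v$.
\end{remark}

\section{Comparison of the two moduli spaces on an elliptic threefold}

In this section $B$ is a \emph{surface} and $v$ is \emph{coprime}. For $i,j\in\Z$ we put
$$
v_{ij}=v-i\,[\Oc_x]-j\,[\Oc_f]\,.
$$
These classes are coprime, and $\vartheta$, $\theta$, $\Dc$ and $s$ are the same for all of them.
We form $\overline\M(v_{ij})$ and $\overline\Jc(v_{ij})$ with $b$ and $t$ large in terms of
$(i,j)$. By Theorem \ref{th:main} they do not depend on these choices.

\subsection{An identity in the Hall algebra}

We use the motivic Hall algebra of coherent sheaves on $\X$ \cite{Br2}, with rational
coefficients. In a product $\alpha*\beta$ the first factor gives the subsheaf and the second the
quotient. We denote by $\LL$ the class of the affine line. An element is \emph{regular} if it is a
combination of families parametrized by schemes, with coefficients in the Grothendieck ring of
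varieties localized at $\LL$ and at the classes of the projective spaces. A regular element has an
Euler number $\eu$. We need the following results.
\begin{enumerate}
\item[(H1)] If $\alpha$ and $\beta$ are regular, so is
$\{\alpha,\beta\}=(\alpha*\beta-\beta*\alpha)/(\LL-1)$ (\cite{Br2}, Theorem 5.1).
\item[(H2)] If $\mathfrak Z$ is the stack of zero-dimensional sheaves, the components of
$(\LL-1)\log1_{\mathfrak Z}$ are regular (\cite{Jo}, Theorem 8.7, in the form given in
\cite{Br3}, Section 6).
\item[(H3)] Assume that $X$ is Calabi-Yau, that is, $K_X=0$ and $H^1(X,\Oc_X)=0$. Let $\eu^\nu$ be
the Euler number weighted by the Behrend function of the stack of sheaves. For regular elements
$\alpha$, $\beta$ of fixed classes, with Euler pairing $\chi$, one has
$\eu^\nu\{\alpha,\beta\}=(-1)^\chi\chi\,\eu^\nu(\alpha)\eu^\nu(\beta)$ (\cite{Br2}, Theorem 5.2).
\end{enumerate}
The proofs of (H1) and (H2) do not involve the Calabi-Yau condition; compare \cite{ST}, where
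Joyce's theorem is applied to arbitrary threefolds.

Let $\fJ$ be the stack of pure $L$-stable sheaves of the classes $\hat v_{ij}$, and $\fM$ the
stack of transforms of $L$-stable sheaves of the classes $v_{ij}$. Let $\fW$ be the stack of
negligible WIT$_1$ sheaves on $\X$.

A negligible sheaf on $X$ has a class $i[\Oc_x]+j[\Oc_f]$ and a slope $i/j$. If it is stable it is
simple, and so it lives on a single reduced fibre. By Proposition \ref{p:fm}, the objects of $\fW$
are the transforms $T=\Phi(T_X)$ of the negligible sheaves $T_X$ all of whose Harder-Narasimhan
slopes exceed $d/n$. We call the pair $(i,j)$ of $T_X$ the \emph{type} of $T$. If $T\ne0$, its type
lies in
$$
\Lambda=\{(i,j)\in\Z^2: j\ge0,\ ni>dj\}\,,
$$
and for all $i',j'$ we have
\begin{equation}\label{eq:euler}
[T]+\hat v_{i'j'}=\hat v_{i+i',j+j'}\,,\qquad
\chi(T,\hat v_{i'j'})=-\chi(T_X,v_{i'j'})=ni-dj\,.
\end{equation}

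\begin{lemma}\label{l:hall}
One has $1_\fW*1_\fJ=1_\fM*1_\fW$. Each class can be written in only finitely many ways as the sum
of a class occurring in $\fJ$ or $\fM$ and of nonzero classes occurring in $\fW$.
\end{lemma}
\begin{proof}
Let $\fE$ be the groupoid of the $L$-stable sheaves $G$ of the classes $\hat v_{ij}$ which have no
nonzero negligible WIT$_0$ subsheaf. We describe it in two ways.

The largest negligible subsheaf $T$ of $G\in\fE$ is WIT$_1$, by (\ref{eq:wit}). The quotient $G/T$
is $L$-stable and has no nonzero negligible subsheaf. It is pure, because a sheaf of dimension one
which is not negligible has $\theta=c>0$. So $G$ is in a unique way an extension of an object of
$\fJ$ by an object of $\fW$. Conversely such an extension is in $\fE$, since its negligible
subsheaves lie in $T$.

On the other hand, consider (\ref{eq:wit}) for $G\in\fE$. By Proposition \ref{p:dict}, $G_1\in\fW$.
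As we saw in the proof of that proposition, the torsion of $\hP^0(G)$ transforms to a negligible
WIT$_0$ subsheaf of $G$. So it is zero, and $G_0\in\fM$. Conversely, let $G$ be an extension of
$G_1\in\fW$ by $\widehat F\in\fM$. This extension is the sequence (\ref{eq:wit}) of $G$. A negligible
WIT$_0$ subsheaf of $G$ lies in $\widehat F$, so its transform lies in $F$ and vanishes. Thus
$G\in\fE$.

For the finiteness, consider the linear form $\varphi=sy-z$; here $\sigma_\eps=1$. It is bounded
below on $\fJ$, by Proposition \ref{p:bog} with $\lambda=s$. On an object of $\fW$ of type $(i,j)$,
Proposition \ref{p:fm} gives
$$
\varphi=\frac{n_0i-d_0j}N+\frac j{n_0}\,.
$$
This is at least $1/N$ on $\Lambda$, and it lies below a given bound at only finitely many points of
$\Lambda$. Since $\fM\subseteq\fE$, the first description shows that $\varphi$ is bounded below on
$\fM$ as well. This proves the second assertion. Both products are therefore defined, and both equal
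$1_\fE$.
\end{proof}

\begin{lemma}\label{l:bracket}
Let $\alpha$ be a regular combination of families of objects of $\fW$ of type $(i,j)$, and let $\beta$
be a regular element of class $\hat v_{i'j'}$. Then
$\eu\{\alpha,\beta\}=(ni-dj)\eu(\alpha)\eu(\beta)$.
\end{lemma}
\begin{proof}
We may assume that $\alpha$ and $\beta$ are families of sheaves $T$ and $G$ parametrized by schemes.
Put $\delta(G,T)=\dim\Ext^1(G,T)-\dim\Hom(G,T)$. The stack of extensions of $G$ by $T$ has class
$\LL^{\delta(G,T)}$. Stratify the product of the parameter schemes so that the dimensions involved
are constant. The image of $\{\alpha,\beta\}$ in the Grothendieck ring of stacks is then the sum over
the strata $S$ of
$$
[S]\,\bigl(\LL^{\delta(G,T)}-\LL^{\delta(T,G)}\bigr)/(\LL-1)\,.
$$
So $\eu\{\alpha,\beta\}=\sum_S\eu(S)(\delta(G,T)-\delta(T,G))$. The canonical divisor comes from $B$,
and $T$ is supported on finitely many fibres, so that $T(K_\X)\simeq T$. Serre duality then gives
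$\delta(G,T)-\delta(T,G)=\chi(T,G)$, and we apply (\ref{eq:euler}).
\end{proof}

\subsection{The product formula}

When $X$ is Calabi-Yau, the Donaldson-Thomas invariant of a projective moduli scheme of stable sheaves
is its Euler number weighted by its Behrend function \cite{Be}.

\begin{thm}\label{th:product}
Let $X$ be a threefold and let $v$ be a coprime class of rank $n>0$ and relative degree $d$. Then
$$
\sum_{i,j}\eu\overline\M(v_{ij})\,q^iu^j=
\prod_{(i,j)\in\Lambda}(1-q^iu^j)^{-(ni-dj)\eu X}\cdot
\sum_{i,j}\eu\overline\Jc(v_{ij})\,q^iu^j\,.
$$
The identity remains true if on both sides we fix the spectral cover, or the determinant of $F$ and
of $\hP(G)$. If $X$ is Calabi-Yau, the generating series of the Donaldson-Thomas invariants of the
same spaces are related in the same way by the factor
$$
\prod_{(i,j)\in\Lambda}\bigl(1-(-1)^{ni-dj}q^iu^j\bigr)^{-(ni-dj)\eu X}\,.
$$
\end{thm}
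\begin{proof}
By Lemma \ref{l:hall}, every coefficient in the products below is a finite sum. The numbers $n$, $d$,
$\ell(v)$, $c(v)$ are Euler pairings of $v$ with integral classes, and they have no common divisor.
Since $\Phi$ preserves the Euler pairing, all our moduli schemes carry universal sheaves (\cite{HL},
Theorem 4.6.5). So $(\LL-1)1_\fM$ and $(\LL-1)1_\fJ$ are regular, and the Euler numbers of their
components are the coefficients of the two series.

For $d/n<\rho\le\infty$ let $\fW_\rho\subset\fW$ consist of the transforms of the semistable negligible
sheaves of slope $\rho$. By Proposition \ref{p:fm} applied to the slope $\rho$, a Fourier-Mukai
equivalence identifies the simple objects of $\fW_\rho$ with points. It therefore identifies $\fW_\rho$,
together with its families and exact sequences, with $\mathfrak Z$. By (H2), the element
$\alpha_\rho=(\LL-1)\log1_{\fW_\rho}$ has regular components. The Euler number of the component of type
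$(i,j)$ is a number $\beta_k$ which depends only on $X$ and on $k=\gcd(i,j)$.

By the Harder-Narasimhan filtration, $1_\fW$ is the product of the $1_{\fW_\rho}$ in decreasing order of
$\rho$. Hence Lemma \ref{l:hall} gives
$$
1_\fM=1_\fW*1_\fJ*1_\fW^{-1}=\Bigl(\prod_\rho\exp\{\alpha_\rho,-\}\Bigr)(1_\fJ)\,.
$$
We multiply by $\LL-1$ and apply (H1) and Lemma \ref{l:bracket}. We find that the first series is the
second one multiplied by
\begin{equation}\label{eq:factor}
\exp\Bigl(\sum_{(i,j)\in\Lambda}(ni-dj)\,\beta_{\gcd(i,j)}\,q^iu^j\Bigr)\,.
\end{equation}
Extensions by negligible sheaves change neither $\Sigma(G)$ nor $\det\hP(G)$. So the argument applies
without change when one of these is fixed.

To find the $\beta_k$ we take $v=[\Oc_X]$ and fix the trivial determinant. The sheaves on $X$ are then
ideals of subschemes supported on finitely many fibres. There are none for $j<0$, and for $j=0$ they
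form the Hilbert schemes of points of $X$. By Theorem \ref{th:main}, a sheaf in $\fJ$ agrees with
$\widehat{\Oc_X}=\hat e_*\omega$ outside finitely many fibres. Being pure, it is
$\hat e_*(\omega\otimes I)$ for an ideal $I$ of finite colength. So it has $i=0$, and $j$ is the colength
of $I$. We now put $u=0$ and use Cheah's formula \cite{Ch} for the Euler numbers of the Hilbert schemes:
$$
\exp\Bigl(\sum_{k\ge1}k\beta_kq^k\Bigr)=\sum_{k\ge0}\eu(\operatorname{Hilb}^kX)\,q^k
=\prod_{k\ge1}(1-q^k)^{-k\eu X}\,.
$$
Therefore $\beta_k=\eu X\sum_{l\mid k}l^{-2}$. The exponent in (\ref{eq:factor}) becomes
$$
\eu X\sum_{(i,j)\in\Lambda}\ \sum_{l\ge1}\frac{ni-dj}l\,(q^iu^j)^l
=-\eu X\sum_{(i,j)\in\Lambda}(ni-dj)\log(1-q^iu^j)\,,
$$
which proves the first formula.

In the Calabi-Yau case we use (H3) in place of Lemma \ref{l:bracket}. The Behrend functions of the stacks
$\fM$ and $\fJ$ are the negatives of those of the moduli schemes, and this sign appears on both sides. The
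$\fW_\rho$ are open in the stack of sheaves, so their identifications with $\mathfrak Z$ preserve Behrend
functions. We obtain (\ref{eq:factor}) with $(-1)^{ni-dj}q^iu^j$ in place of $q^iu^j$, and with new numbers
$\beta'_k$. For $v=[\Oc_X]$ the sheaf $\hat e_*\omega$ is rigid, and the Hilbert schemes of points are open
in the moduli spaces. Their Donaldson-Thomas series is $\prod_k(1-(-q)^k)^{-k\eu X}$ \cite{BF}. So
$\beta'_k=\beta_k$, and the second formula follows as before.
\end{proof}

\end{document}
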